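\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\title{A short proof of generic regularity for the obstacle problem in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a monotone family of solutions of the classical obstacle problem in $\R^5$ whose positive boundary values grow at least linearly in the parameter.
We give a shorter proof of Kim's theorem that almost every member of the family has no singular free-boundary point.
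We start from the second blow-up of Figalli and Serra and basic facts about the Signorini problem, and compare the solutions at two singular points directly.
Neither the higher-order stratification of the singular set nor an epiperimetric inequality is needed.

\medskip\noindent\textbf{Keywords.} Obstacle problem; singular set; monotone families; Signorini problem; three-annulus inequality.
\end{abstract}

\section{Introduction and reduction to a compact set of parameters}\label{sec:intro}

\subsection{The problem and the main result}
Let $u^t$, $t\in I=(-1,1)$, be distributional solutions of
\begin{equation}\label{eq:obstacle}
 \Delta u^t=\mathbf 1_{\{u^t>0\}},\qquad u^t\ge0\qquad\text{in }B_1\subset\R^5 .
\end{equation}
Suppose that $u^t(x)$ is continuous on $B_1\times I$ and nondecreasing in $t$, and that the boundary values $g^t$ form a continuous curve in $L^\infty(\partial B_1)$.
Suppose also that every compact set $N\subset\{g^t>0\}$ admits a constant $c_{t,N}>0$ with
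\begin{equation}\label{eq:increase}
 g^s-g^t\ge c_{t,N}(s-t)\quad\text{on }N\qquad(t<s<1).
\end{equation}
A free-boundary point $x$ of $u^t$ is singular when $u^t(x+\xi)=p(\xi)+o(|\xi|^2)$ for a nonnegative quadratic form $p$ with $\Delta p=1$.

\begin{theorem}\label{thm:main}
Under these assumptions, the set of $t\in I$ for which $u^t$ has a singular point in $B_1$ is Lebesgue null.
\end{theorem}

This is the five-dimensional case of a conjecture of Schaeffer \cite{Schaeffer}.
The plane was settled by Monneau \cite{Monneau}, and dimensions three and four by Figalli, Ros-Oton, and Serra \cite{FRS}.
Theorem~\ref{thm:main} is due to Kim \cite{Kim}.
That proof rests on Sections 3--9 of \cite{FRS} and on the expansions of all orders of Franceschini and Zato\'n \cite{FZ}.
It then treats four critical strata separately, using a logarithmic Sard theorem, the epiperimetric inequality of \cite{CV}, and the linearization method of \cite{FrSe}.
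Apart from textbook tools, the proof below uses only the results listed in Section~\ref{sec:known}.

We select one singular point $x_t$ for each $t$ in a set of positive measure, and prove estimates of the form $|s-t|\le C|x_s-x_t|^\alpha$.
A large exponent forces the points $x_t$ to spread in many directions.
Section~\ref{sec:two} shows that blow-ups are invariant in these directions, and that the defect of invariance is bounded linearly by the defect of homogeneity.
Section~\ref{sec:lower} treats the lower strata by a three-annulus inequality.
Section~\ref{sec:top} reduces the top stratum to the frequencies $3$ and $7/2$.
In Section~\ref{sec:critical} one energy inequality gives a power rate of convergence at both frequencies, and Section~\ref{sec:end} concludes.

Several ideas are borrowed.
The comparison of separation rates with dimensions, the polynomials that are almost squares, and the truncation of the frequency come from \cite{FRS}.
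From \cite{Kim} we take the replacement of the even remainder by an exact Signorini solution, the iteration with ratio $7/6$, and the use of the sign of the cubic blow-up.
Three independent directions are used at frequency $7/2$ in \cite{FrSe,Kim}.
For exact Signorini solutions, the rate at frequency three is due to Savin and Yu \cite{SY}; see also \cite{CV}.
Lemma~\ref{lem:bates} is the argument of Bates \cite{Bates}, Lemma~\ref{lem:annulus} follows Simon \cite{Simon}, and Lemma~\ref{lem:loj} uses the compactness method of Weiss \cite{Weiss}.
The count in Proposition~\ref{prop:decay} is modeled on quantitative stratification \cite{CN,NV,FoSp}.

One stratum calls for a comment.
In \cite[Section 1.2]{Kim}, the points with $\dim\{p=0\}=3$ and second frequency two are discarded because they are said to form a set of dimension at most one.
The examples in \cite[Appendix]{FS} contain a two-dimensional set of such points, so that bound does not appear to be available.
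We do not use it; these points are covered by Proposition~\ref{prop:lower}.

\subsection{Second blow-ups and the Signorini problem}\label{sec:known}
We write $\|f\|_r$ for the root mean square of $f$ on $B_r$.
A radius is dyadic if it is an integer power of two.
Solutions of \eqref{eq:obstacle} are locally $C^{1,1}$ \cite{Caf}.

Given a hyperplane $L=\{z=0\}$ with coordinates $\xi=(y,z)$, a continuous function $S$ solves the Signorini problem if it is superharmonic, nonnegative on $L$, and harmonic outside $L\cap\{S=0\}$.
Its odd part in $z$ is then harmonic, and its even part is again a solution.
We call an even solution a \emph{thin solution}.

\begin{enumerate}
\item[(A)] \cite[Lemma 2.6, Corollary 2.9, Proposition 2.10]{FS}.
At a singular point put $L=\{p=0\}$ and $w=u(x+\cdot)-p$.
If $w$ vanishes near $0$, set $\lambda_*=\infty$.
Otherwise there is $\lambda_*\ge2$ such that $n(r)=\|w(r\,\cdot)\|_{L^2(\partial B_1)}$ satisfies $c_\varepsilon r^{\lambda_*+\varepsilon}\le n(r)\le Cr^{\lambda_*}$ for all $\varepsilon>0$ and small $r$.
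Along a subsequence of any sequence $r\to0$, the functions $w(r\,\cdot)/n(r)$ converge weakly in $H^1(B_1)$ to a nonzero $\lambda_*$-homogeneous function $q$.
If $\dim L\le3$, then $q$ is a harmonic polynomial, and $q|_L\not\equiv0$ when $\lambda_*=2$.
If $\dim L=4$, then $\lambda_*>2$ and $q$ solves the Signorini problem.
Since $|w|$ is subharmonic, we also have $w=O(|\xi|^{\lambda_*})$.

\item[(B)] \cite{AC,ACS,GP}.
A thin solution $S$ satisfies interior $C^{1,1/2}$ estimates on each side of $L$, up to $L$, in terms of its $L^2$ norm.
By Almgren's formula, $\log\|S\|_r$ is convex in $\log r$, and it is affine only if $S$ is homogeneous.
For $\lambda>0$ put $DS=\xi\cdot\nabla S-\lambda S$ and
\[
 G(f,r)=r^{-4-2\lambda}\int_{\partial B_r}f^2,\qquad
 W(f,r)=r^{-3-2\lambda}\int_{B_r}|\nabla f|^2-\lambda G(f,r).
\]
The Weiss identities are $r\partial_rG(S,r)=2W(S,r)$ and $r\partial_rW(S,r)=2G(DS,r)$.

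\item[(C)] Let $q\ne0$ be a $\lambda$-homogeneous thin solution.
Then $\lambda\notin(2,3)$ \cite[Theorem 1]{FrSa}.
If $\lambda=4$, then $q$ is a harmonic polynomial \cite[Lemma 1.3.4]{GP}.
If $\lambda=3$, then by \cite[Lemma 5.2]{FRS}
\begin{equation}\label{eq:cubic}
 q=|z|\bigl(\tfrac13(\tr A)z^2-y\cdot Ay\bigr)
\end{equation}
with $A$ symmetric and nonnegative.
If $3<\lambda<4$ and $q$ is invariant along a three-dimensional subspace of $L$, then $\lambda=7/2$ and, by \cite[Lemma A.2]{FRS},
\begin{equation}\label{eq:slit}
 q=c\re(y\cdot v+i|z|)^{7/2},\qquad c>0,\quad v\in L,\quad |v|=1.
\end{equation}
\end{enumerate}

\subsection{The parameter set and the increment}
Assume from now on that Theorem~\ref{thm:main} fails.
The singular pairs $(x,t)$ form a Borel set.
Measurable selection and Lusin's theorem therefore give a compact set $F\subset I$ with $|F|>0$ and a continuous map $t\mapsto x_t$ on $F$ such that $x_t$ is singular for $u^t$.
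Write
\[
 u_t=u^t(x_t+\cdot),\qquad K_t=\{u_t=0\},\qquad L_t=\{p_t=0\},
\]
where $p_t$ is the quadratic form at $x_t$.
We use coordinates $\xi=(y,z)\in L_t\times L_t^\perp$ and choose a unit vector $e=e_t\in L_t^\perp$ measurably.

To \emph{shrink} $F$ is to replace it by a compact subset of positive measure.
All quantities attached to $t$ below are measurable in $t$.
By the theorems of Lusin and Egorov, shrinking makes any one of them continuous, makes a limit uniform in $t$, and makes the constants and the range of radii in an estimate independent of $t$.
It also lets us assume that one of countably many alternatives holds throughout $F$, and that $F$ has small diameter.
We shrink finitely many times, often without comment.
In particular, $m=\dim L_t$ is constant, $p_t$ and $e_t$ are continuous, and
\begin{equation}\label{eq:tube}
 K_t\cap B_r\subset\{|z|\le\omega(r)r\},\qquad \omega(r)\to0\quad(r\to0).
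\end{equation}

For $t<s$ in $F$ we always write
\[
 h=x_s-x_t,\qquad T=u^s(x_t+\cdot)-u_t=u_s(\cdot-h)-u_t .
\]
By monotonicity, $h\in K_t$, and $T$ is nonnegative, subharmonic, and harmonic outside $K_t$.

\begin{lemma}\label{lem:increment}
After shrinking, there is $r_0>0$ such that $T\le C(s-t)$ in $B_{r_0}$.
Moreover, after shrinking,
\begin{equation}\label{eq:growth}
 T(re)\ge c(s-t)r^\beta\qquad\text{for all small }r
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $K_t\subset\{|z|\le C|\xi|^2\}$ near the origin, and $\beta=1$.
\item[(ii)] Along a subsequence of any sequence $r\to0$, the sets $K_t/r$ accumulate only in an algebraic cone $Z\subset L_t$ of dimension at most three, and $\beta>0$.
\item[(iii)] The same holds with $Z$ a closed half of the hyperplane $L_t$, and $\beta>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integral of $u^t$ over a fixed interior ball is monotone in $t$, hence differentiable almost everywhere.
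Since $T$ is subharmonic, this gives the upper bound.

Fix $t$ and a point $x$ with $u^t(x)>0$.
Choose a compact set $N\subset\{g^t>0\}$ so large that the harmonic extension $H$ of $g^t\mathbf 1_{\partial B_1\setminus N}$ satisfies $H(x)<u^t(x)$.
Let $\delta=c_{t,N}(s-t)/\|g^t\|_\infty$.
The function $(u^s+\delta H)/(1+\delta)$ is nonnegative and has Laplacian at most one.
By \eqref{eq:increase} its boundary values are at least $g^t$, so it dominates $u^t$.
Thus $u^s-u^t\ge\delta(u^t-H)$, which proves \eqref{eq:growth} at any one fixed small radius.
In case (i), a ball $B_\rho(\rho e)$ misses $K_t$, and Harnack's inequality in this ball completes the proof.

In the other two cases we claim that there is $\rho_0>0$ with the following property.
For all $r<\rho_0$ and $s>t$, some $\rho\in[\rho_0,1/2]$ satisfies $T(\rho re)\ge\rho^\beta T(re)$.
Otherwise a sequence of functions $T(r\,\cdot)/T(re)$ converges to a positive harmonic function $T_\infty$ on $\R^5\setminus Z$ with $T_\infty(\rho e)\le\rho^\beta$ for all $\rho\le1/2$.
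The connected set $\partial B_1\setminus Z$ has first Dirichlet eigenvalue $\gamma(\gamma+3)$.
Here $\gamma=0$ in case (ii), since $Z$ has zero capacity, and $\gamma=1/2$ in case (iii), where the eigenfunction is $\re(y\cdot v+i|z|)^{1/2}$.
Hence some smooth domain containing $e$ and compactly contained in $\partial B_1\setminus Z$ has first eigenvalue $\gamma'(\gamma'+3)$ with $0<\gamma'<\beta$.
Comparison with the $\gamma'$-homogeneous extension of its eigenfunction gives $T_\infty(\rho e)\ge c\rho^{\gamma'}$ for $\rho\le1$, a contradiction.
Iterate the claim, and use Harnack's inequality between consecutive radii.
\end{proof}

\subsection{Two estimates for the parameter projection}
We say that $F$ has \emph{order} $\alpha>0$ if $s-t\le C|h|^\alpha$ for all $t<s$ in $F$.
A subset of $F$ has \emph{size} $r$ if the corresponding points $x_t$ form a set of diameter at most $r$.
It is \emph{$(k,\eta)$-flat} at that size if these points also lie within $\eta r$ of an affine $k$-plane.
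A $(k,\eta)$-flat set of size $r$ is covered by $C_0\eta^{-k}$ closed sets of size $\eta r$, where $C_0$ is absolute.

\begin{lemma}\label{lem:directions}
Let $F$ have order $\alpha>k$, where $k\ge0$ is an integer.
Then there are $t\in F$, dyadic radii $r_j\to0$, and parameters $s_j^0,\dots,s_j^k>t$ in $F$ such that the vectors $(x_{s_j^i}-x_t)/r_j$ lie in $\overline B_1$ and converge to linearly independent vectors $Y^0,\dots,Y^k\in L_t$.
In particular, $F$ has no order greater than $m$.
\end{lemma}
\begin{proof}
All such limits lie in $L_t$ by \eqref{eq:tube}.
Choose $\eta$ with $C_0\eta^{\alpha-k}<1$.
If the conclusion fails, then for each $t$ and all small $r$ the points $x_s\in\overline B_r(x_t)$ with $s\ge t$ lie within $\eta r$ of a $k$-plane.
Shrink $F$ to make this uniform, and apply it at the least element of a closed subset.
It follows that every closed subset of small size is $(k,\eta)$-flat.
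Covering $n$ times gives $|F|\le C(C_0\eta^{\alpha-k})^n\to0$.
\end{proof}

\begin{lemma}\label{lem:bates}
If $F$ has order three, then no linear map $\pi:\R^5\to\R^3$ satisfies $|h|\le C|\pi h|$ for all $t<s$ in $F$.
\end{lemma}
\begin{proof}
Otherwise $\pi x_t\mapsto t$ defines a map $\phi$ from a compact set $X\subset\R^3$ onto $F$ with $|\phi(a)-\phi(b)|\le C|a-b|^3$.
Such a map sends null sets to null sets.
Let $a$ be a density point of $X$ and fix $n$.
Every $b\in X$ close enough to $a$ can be joined to $a$ by $n$ steps in $X$, each of length at most $3|a-b|/n$.
Thus $|\phi(a)-\phi(b)|\le Cn^{-2}|a-b|^3$.
Vitali's covering lemma gives $|F|\le Cn^{-2}$ for every $n$.
\end{proof}

\section{Comparison of two singular points}\label{sec:two}

\subsection{An identity for the symmetric remainders}
In this section $m\in\{3,4\}$ and $u_t-p_t=O(|\xi|^3)$.
Let $P_t$ be polynomials of degree at most six with $\Delta P_t=1$.
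Let $\Gamma_t=\{z=-a_t(y)\}$ be polynomial graphs with $a_t=O(|y|^2)$.
We assume that, for every $M$ and for some $\kappa\in[4,6]$,
\begin{gather}
 P_t=O(|\xi|^6)\ \text{ on }\Gamma_t,\qquad
 P_t\ge-C_Mr^6\ \text{ in }B_r\cap\{|z|\le Mr^2\},\label{eq:P}\\
 w_t:=u_t-P_t=O(|\xi|^{\kappa-1}).\label{eq:w}
\end{gather}
The \emph{basic example} is $P_t=p_t$, $a_t=0$, $\kappa=4$.
Note that $w_t$ is superharmonic, and harmonic outside $K_t$.

Let $\bar f$ denote the average of $f$ over the orthogonal transformations of $z$; for $m=4$ this is the even part.
Put $V_t=\bar w_t$, let $h'$ be the projection of $h$ onto $L_t$, and set
\[
 \Omega_R=\{\xi\in B_R:\ \xi\cdot e>1/R\}.
\]

\begin{lemma}\label{lem:identity}
We have $|h-h'|\le C|h|^2$, and there is a rotation $Q$ with $QL_t=L_s$ and $|Q-\mathrm{Id}|\le C|h|$.
For each $R$ and all small $r\ge|h|$,
\begin{equation}\label{eq:identity}
 V_s(Q(\xi-h'))-V_t(\xi)=\bar T(\xi)+O_R(r^\kappa)\qquad\text{in }r\Omega_R,
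\end{equation}
and the three functions in this identity are harmonic there.
\end{lemma}
\begin{proof}
The polynomial $J=P_t-P_s(\cdot-h)$ is harmonic, and
\begin{equation}\label{eq:raw}
 w_s(\cdot-h)-w_t=T+J .
\end{equation}
The function $w_t+T=u_s(\cdot-h)-P_t$ is superharmonic and equals $-P_t(h)$ at $h$.
If $-P_t(h)\le Cr^{\kappa-1}$, the mean of $T\ge0$ over $B_r(h)$ is therefore at most $Cr^{\kappa-1}$.
By \eqref{eq:raw} the same holds for $|J|$.
Equivalence of norms on polynomials then gives
\begin{equation}\label{eq:J}
 |J|+r|\nabla J|+r^2|\nabla^2J|\le Cr^{\kappa-1}\qquad\text{in }B_{3r}.
\end{equation}
Apply this first to the basic example, in which $-P_t(h)\le0$.
We obtain $|\nabla p_t(h)|\le Cr^2$ and $|\nabla^2p_t-\nabla^2p_s|\le Cr$.
The nonzero eigenvalues of $\nabla^2p_t$ are bounded below, so the first two assertions follow.
Now \eqref{eq:P} gives $-P_t(h)\le Cr^6$, and \eqref{eq:J} holds in general.

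Each point of $L_t\cap B_r$ is within $Cr^2$ of a point of $\Gamma_t$ and of a point of $h+\Gamma_s$.
By \eqref{eq:P}, $J\le Cr^6$ at the former and $J\ge-Cr^6$ at the latter.
Hence $|J|\le Cr^\kappa$ on $L_t\cap B_r$.
A harmonic polynomial in $y$ and $|z|^2$ is determined by its restriction to $L_t$, so $\bar J=O_R(r^\kappa)$ in $B_{Rr}$.

By \eqref{eq:tube}, all the functions involved are harmonic in $B_{2Rr}\cap\{|z|>r/2R\}$.
Gradient estimates give $w_s(\xi-h)=w_s(Q(\xi-h'))+O_R(r^\kappa)$ in $B_{Rr}\cap\{|z|>r/R\}$, since the two arguments differ by $O_R(r^2)$.
Insert this in \eqref{eq:raw} and average.
\end{proof}

We have $T(re)\le C\bar T(re)$, trivially for $m=4$ and by Harnack's inequality for $m=3$.
Evaluating \eqref{eq:identity} at $re$ therefore shows that, for $\beta<\lambda\le\kappa$,
\begin{equation}\label{eq:order}
 V_t=O(|\xi|^\lambda)\ \text{ and \eqref{eq:growth}}\quad\Longrightarrow\quad F\text{ has order }\lambda-\beta .
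\end{equation}

\subsection{Translation invariance from the order of the solutions}
Recall that $D=\xi\cdot\nabla-\lambda$, and let $D_Y=(\xi-Y)\cdot\nabla-\lambda$.

\begin{lemma}\label{lem:split}
There are $R_0\ge4$ and $C$ with the following property.
Let $\lambda\in[3,6]$, $Y\perp e$, and $|Y|\le1$.
Suppose that $f_0,f_1,\Theta$ are harmonic in $\Omega_{R_0}$, that $\Theta\ge0$, and that
\[
 |Df_0|+|D_Yf_1|+|f_1-f_0-\Theta|\le\delta\qquad\text{in }\Omega_{R_0}.
\]
Then $\Theta+|\partial_Yf_0|\le C\delta$ in $B_{1/2}(e)$.
\end{lemma}
\begin{proof}
Below, $O(\delta)$ denotes a harmonic function bounded by a multiple of $\delta$ on each fixed compact subset.
Since $D_Yf_0=Df_0-\partial_Yf_0$ and $(D+1)\partial_Y=\partial_YD$, we have
\begin{equation}\label{eq:euler}
 D_Y\Theta=\partial_Yf_0+O(\delta),\qquad (D+1)D_Y\Theta=O(\delta).
\end{equation}
By Harnack's inequality and the first identity, it suffices to prove $\Theta(e)\le C\delta$.
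If no $R_0$ and $C$ work, normalize $\Theta(e)=1$ and let $R_0\to\infty$ and $\delta\to0$.
A subsequence converges to a positive harmonic function $\Theta$ on a half-space.
By \eqref{eq:euler}, $D_Y\Theta$ is homogeneous of degree $\lambda-1\ge2$.
The Poisson representation shows that $\Theta$ grows at most linearly, with bounded gradient, along each ray to infinity in the half-space.
Hence $D_Y\Theta=0$.
Then $\Theta$ is $\lambda$-homogeneous about $Y$, which again contradicts linear growth.
\end{proof}

We say that the $V_t$ have \emph{frequency} $\lambda(t)$ if the following conditions hold.
The function $\lambda:F\to[3,\kappa)$ is continuous, and $r^\kappa=o(\|V_t\|_r)$ uniformly in $t$.
Whenever $t_j\to t$ in $F$ and $r_j\to0$ are dyadic, a subsequence of $V_{t_j}(r_j\,\cdot)/\|V_{t_j}\|_{r_j}$ converges in $L^2_{\rm loc}(\R^5)$ to a $\lambda(t)$-homogeneous function.
We call these limits \emph{blow-ups}.
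They are nonzero, depend only on $y$ and $|z|$, and are harmonic outside $L_t$, where the convergence is locally smooth.

\begin{corollary}\label{cor:split}
Suppose that the $V_t$ have a frequency and that $F$ has order greater than an integer $k\ge0$.
Then some $V_t$ has a blow-up, with $t_j\equiv t$, that is invariant along a $(k+1)$-dimensional subspace of $L_t$.
In particular, $F$ has no order greater than $m-1$.
\end{corollary}
\begin{proof}
Take $t$, $r_j$, and one of the sequences $s_j=s_j^i$ from Lemma~\ref{lem:directions}.
Then $s_j\to t$, because $F$ has an order.
Rescale \eqref{eq:identity} by $r_j$ and divide it by $M_j=\|V_t\|_{r_j}+\|V_{s_j}\|_{r_j}$.
Lemma~\ref{lem:split} applies with $\lambda=\lambda(t)$, $Y=h'/r_j$, and $\delta\to0$.
Thus $\bar T$ and $\partial_{h'}V_t$ are $o(M_j)$ in $r_jB_{1/2}(e)$.
If $\|V_t\|_{r_j}/M_j$ tended to zero along a subsequence, \eqref{eq:identity} would give a blow-up that vanishes on an open set, hence everywhere.
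So $M_j\le C\|V_t\|_{r_j}$, and a blow-up $q$ of $V_t$ along $r_j$ satisfies $\partial_{Y^i}q=0$ in $B_{1/2}(e)$.
By analyticity and symmetry this holds everywhere.

For the last assertion, a function of $|z|$ in one or two variables that is harmonic for $z\ne0$ cannot be homogeneous of degree at least three unless it is zero.
\end{proof}

\section{The lower strata}\label{sec:lower}

\subsection{A three-annulus inequality}
In this section $m\le3$, so \eqref{eq:growth} holds with $\beta=1/4$ by Lemma~\ref{lem:increment}(ii).
Call $f$ \emph{admissible at scale $r$} if it is harmonic in $B_r$ outside the $\omega(r)r$-neighborhood of $L_t\cup L_s$ for some $s,t\in F$, and
\[
 \sup_{B_{\theta r}}|f|\le C_\theta\|f\|_r\qquad(0<\theta<1),
\]
with fixed constants $C_\theta$.
The functions $u_s-u_t$ and $\partial_hu_t$ are admissible at all small scales, because their absolute values are subharmonic.
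Subspaces of codimension at least two are removable for bounded harmonic functions.
Hence, as $r\to0$, admissible functions $f(r\,\cdot)$ that are bounded in $L^2(B_1)$ subconverge in $L^2_{\rm loc}(B_1)$ to a harmonic function.

\begin{lemma}\label{lem:annulus}
For each noninteger $\gamma>0$ there is a dyadic $r_\gamma>0$ with the following property.
Let $f$ be admissible at scale $r\le r_\gamma$, and put $b(\rho)=\rho^{-\gamma}\|f\|_\rho$.
If $b(r/2)\ge b(r)$, then $b(r/4)\ge b(r/2)$.
\end{lemma}
\begin{proof}
Otherwise we obtain in the limit a harmonic function $H$ with $\|H\|_{1/2}=1$, $\|H\|_1\le2^\gamma$, and $\|H\|_{1/4}\le2^{-\gamma}$.
Write $\|H\|_\rho^2=\sum_kc_k^2\rho^{2k}$.
Then
\[
 0\ge4^{-\gamma}\|H\|_1^2+4^\gamma\|H\|_{1/4}^2-2\|H\|_{1/2}^2
 =\sum_kc_k^24^{-k}\bigl(4^{k-\gamma}+4^{\gamma-k}-2\bigr)>0 .\qedhere
\]
\end{proof}

In particular, if $f$ is admissible at all small scales, then
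\begin{equation}\label{eq:decay}
 \|f\|_r=o(r^\gamma)\quad\Longrightarrow\quad \|f\|_{r/2}\le2^{-\gamma}\|f\|_r\quad\text{for all small }r,
\end{equation}
namely for all $r\le r_\gamma$ below which $f$ is admissible.

\subsection{The difference of two centered solutions}
\begin{proposition}\label{prop:lower}
If $m\le3$, then $F$ has order $5/2$.
Moreover $m=3$, and $u_t-p_t=O(|\xi|^3)$ for almost every $t\in F$.
\end{proposition}
\begin{proof}
For $t<s$ put $f=u_s-u_t$, $g=\partial_hu_t$, and $M=|h|+s-t$.
Then
\begin{equation}\label{eq:fg}
 f(\xi)=T(\xi+h)+\int_0^1g(\xi+\tau h)\,d\tau .
\end{equation}
By Lemma~\ref{lem:increment}, $|f|+|g|\le CM$ in a fixed ball.
Since $f=O(|\xi|^2)$, \eqref{eq:decay} gives $\|f\|_r\le CMr^{7/4}$.
We claim that also
\begin{equation}\label{eq:g}
 \|g\|_r\le CMr^{7/4}\qquad\text{for small dyadic }r\ge|h| .
\end{equation}

Put $b(\rho)=\rho^{-7/4}\|g\|_\rho$, and suppose that $b(r)/M\to\infty$ along a sequence of triples $(t,s,r)$.
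Then $r\to0$.
For each fixed dyadic $R\ge1$ we eventually have $b(Rr)\ge c_Rb(r)>b(r_{7/4})$.
So $b$ increases at some halving of the radius before $Rr$ is reached, and Lemma~\ref{lem:annulus} gives $b(Rr)\le b(r)$.
Consequently $g(r\,\cdot)/\|g\|_r$ subconverges to a nonzero entire harmonic function $\ell$ with $\|\ell\|_R\le R^{7/4}$.
Thus $\ell$ is affine.
Since $g=O(|\xi|)$, \eqref{eq:decay} with $\gamma=1/2$ gives $\ell(0)=0$.
Divide \eqref{eq:fg} by $\|g\|_r$ and pass to the limit, with $h/r\to Y$.
The left side disappears and $T\ge0$, so $\ell(\xi+Y/2)\le0$ for all $\xi$.
This is impossible for a nonzero linear function, and \eqref{eq:g} follows.

For small dyadic $r\ge4|h|$, \eqref{eq:fg} and the mean value property in $B_{r/4}(re/2)$ now give
\[
 c(s-t)r^{1/4}\le T(re/2)\le C(|h|+s-t)r^{7/4}.
\]
Absorbing the last term shows that $F$ has order $5/2$.
Lemma~\ref{lem:directions} then forces $m=3$.

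By (A) it remains to exclude $\lambda_*=2$ on a set of positive measure.
Apply Lemma~\ref{lem:directions} with $k=2$ to a compact subset of such a set, and let $q$ be a limit from (A) along the resulting radii.
For each of the three sequences of secants, \eqref{eq:g} gives $\|\partial_hu_t\|_r\le Cr^{11/4}=o(n(r))$.
Hence $\partial_{Y^i}q$ is the limit of the linear functions $-(\partial_hp_t)(r\,\cdot)/n(r)$, which vanish on $L_t$.
The $Y^i$ span $L_t$, so $q|_{L_t}=0$, contrary to (A).
\end{proof}

\subsection{The ordinary points with a three-dimensional kernel}
\begin{proposition}\label{prop:ordinary}
The case $m\le3$ does not occur.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:lower} we are in the basic example of Section~\ref{sec:two}, with $m=3$.
Dropping the index $t$, we first show that
\begin{equation}\label{eq:Vsup}
 \sup_{B_{\theta r}}|V|\le C_\theta(\|V\|_r+r^4).
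\end{equation}
The bound for $-V$ holds because $V$ is superharmonic.
For the other bound, choose $\rho\in(\frac{1+\theta}2r,r)$ such that the mean of $|V|$ on $\partial B_\rho$ is at most $C\|V\|_r$.
Let $H$ be harmonic in $B_\rho$ and equal to $w$ on $\partial B_\rho$.
Then $H\le w$, $|H|\le Cr^3$, and $\bar H=V$ on $\partial B_\rho$.
Since $H-\bar H$ vanishes on $L$,
\[
 p+H-\bar H\ge c|z|^2-Cr^2|z|\ge-Cr^4\qquad\text{in }B'=B_{(1+3\theta)r/4}.
\]
Thus $f=w-H+\bar H$ is at most $Cr^4$ on $K\cap B'$, and $(f-Cr^4)_+$ is subharmonic in $B'$.
Moreover,
\[
 \int_{B_\rho}|f|\le\int_{B_\rho}(V-\bar H)+\int_{B_\rho}|\bar H|\le Cr^5\|V\|_r .
\]
So $f\le C_\theta(\|V\|_r+r^4)$ in $B_{\theta r}$, and \eqref{eq:Vsup} follows from $\bar f=V$.
In particular $V$ is admissible at every scale where $\|V\|_r\ge r^4$.

Let $b(r)=r^{-7/2}\|V\|_r$ for dyadic $r$.
If $b$ is bounded for all $t\in F$, then $V_t=O(|\xi|^{7/2})$.
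By \eqref{eq:order}, $F$ has order $13/4>m$, contrary to Lemma~\ref{lem:directions}.

We may therefore assume that $b$ is unbounded for all $t\in F$.
Then $b(r/2)\ge b(r)\ge1$ at arbitrarily small radii, and by Lemma~\ref{lem:annulus} these inequalities persist at all smaller dyadic radii.
Applying also \eqref{eq:decay} with $\gamma=5/2$, we find
\[
 2^{-7/2}\le\|V\|_{r/2}/\|V\|_r\le2^{-5/2}\qquad\text{for all small dyadic }r .
\]
The limits of the normalized rescalings are entire harmonic functions satisfying these inequalities at every dyadic radius, so they are homogeneous cubics.
Hence the $V_t$ have frequency three.
Since $F$ has order $5/2>m-1$, this contradicts Corollary~\ref{cor:split}.
\end{proof}

\section{The top stratum and its frequency}\label{sec:top}

\subsection{Approximation by thin solutions}
From now on $m=4$ and $z=\xi\cdot e$.
If $2<\lambda_*<3$, the odd part of the limit in (A) would be harmonic of noninteger degree, hence zero, and (C) would be violated.
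Thus $u_t-p_t=O(|\xi|^3)$.

Let $a(y)$ be a polynomial whose terms have degree two or three.
Let $P[a]$ be the polynomial with $\Delta P[a]=1$ and Cauchy data $P[a]=a^2/2$, $\partial_zP[a]=a$ on $L$.
Since $\partial_z^2P[a]=1+O(|y|^2)$ on $L$,
\[
 P[a]=\tfrac12(z+a)^2+O(z^2|y|^2+|z|^3).
\]
So $P_t=P[a_t]$ satisfies \eqref{eq:P}, and $P[0]=p_t$.
We consider only polynomials of this form and assume \eqref{eq:w}.

\begin{lemma}\label{lem:thin}
We have $K_t\subset\{|z|\le C|\xi|^2\}$ near the origin.
For each small $r$ there are a thin solution $S$ and an odd harmonic function $H$ with
\[
 |V_t-S|+|w_t-V_t-H|\le Cr^\kappa\qquad\text{in }B_r .
\]
Moreover, $|V_t(y,0)|\le Cr^\kappa$ whenever $(y,z)\in K_t\cap B_{r/2}$.
\end{lemma}
\begin{proof}
In $B_{2r}$ the superharmonic function $w$ is bounded by $Cr^{\kappa-1}$, and $w\ge-P\ge-Cr^6$ on $\Gamma$.
Exterior ball barriers on the two sides of $\Gamma$ give
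\[
 w\ge-Cr^6-Cr^{\kappa-2}\dist(\cdot,\Gamma)\qquad\text{in }B_r .
\]
In the basic example this reads $z^2/2\le Cr^6+Cr^2|z|$ on $K\cap B_r$, which proves the first assertion.
In general it gives $w+\delta\ge-Cr^{\kappa-2}|z|$ with $\delta=Cr^\kappa$.

Let $\hat S$ solve the Signorini problem in $B_r$ with boundary values $w+\delta$.
It is the least superharmonic function with these values that is nonnegative on $L$.
Together with the maximum principle in each half-ball, this gives
\[
 -Cr^{\kappa-2}|z|\le\hat S\le w+\delta .
\]
On $K\cap B_r$ we have $|z|\le Cr^2$, so $w=-P\le Cr^6$ and $w-\hat S\le Cr^\kappa$.
Outside $K$ the function $w-\hat S$ is subharmonic, and it is negative on $\partial B_r$.
Hence $|w-\hat S|\le Cr^\kappa$ in $B_r$.
Let $S$ and $H$ be the even and odd parts of $\hat S$.
Finally, $\hat S\le Cr^\kappa$ on $K$ and $|\nabla\hat S|\le Cr^{\kappa-2}$ in $B_{r/2}$, which gives the last assertion.
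\end{proof}

We also need a form of Campanato's lemma.

\begin{lemma}\label{lem:campanato}
Suppose that, for each small $r$, the function $f$ is within $Cr^\gamma$ on $B_r$ of an odd harmonic function $H_r$.
If $\gamma$ is not an integer, then $f=\Pi+O(|\xi|^\gamma)$ for an odd harmonic polynomial $\Pi$ of degree less than $\gamma$.
If $\gamma$ is an integer, there is such a $\Pi$ for which $f-\Pi$ is within $Cr^\gamma$ on each $B_r$ of an odd harmonic polynomial, homogeneous of degree $\gamma$ and depending on $r$.
\end{lemma}
\begin{proof}
The derivatives of order $j$ of $H_r-H_{2r}$ are $O(r^{\gamma-j})$ in $B_{r/2}$.
Sum over dyadic radii.
For $j<\gamma$ the derivatives $\nabla^jH_r(0)$ converge with error $O(r^{\gamma-j})$, and their limits define $\Pi$.
For $j>\gamma$ we have $\nabla^jH_r=O(r^{\gamma-j})$ in $B_{r/2}$.
Now apply Taylor's formula to $H_r$.
\end{proof}

\subsection{Existence of a frequency}
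\begin{lemma}\label{lem:frequency}
Let $\gamma<\kappa$.
After shrinking, either $V_t=O(|\xi|^\gamma)$, or the $V_t$ have a frequency $\lambda(t)\ge\kappa-1$.
In the second case $V_t=O(|\xi|^{\lambda(t)})$ and $\|V_t\|_r=r^{\lambda(t)+o(1)}$, the blow-ups are thin solutions, and the convergence to them is locally uniform.
\end{lemma}
\begin{proof}
Put $b_k=\|V\|_{2^{-k}}+2^{-\gamma k}$ and $\varepsilon_k=2^{-(\kappa-\gamma)k}$.
For a thin solution $S$, the sum $\|S\|_r+r^\gamma$ is log-convex in $\log r$ by (B).
Lemma~\ref{lem:thin} therefore gives $b_k^2\le(1+C\varepsilon_k)b_{k-1}b_{k+1}$.
So the numbers $\log_2(b_k/b_{k+1})$ are nonincreasing up to errors $C\varepsilon_k$, and they are bounded below.
They converge to some $\lambda$ and are at least $\lambda-C\varepsilon_k$.
It follows that $b_k\le C2^{-\lambda k}$, $b_k=2^{-\lambda k+o(k)}$, and $\lambda\le\gamma$.
Lemma~\ref{lem:thin} and (B) then give $V=O(|\xi|^\lambda)$.

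If $\lambda=\gamma$, we have the first alternative.
If $\lambda<\gamma$, the term $2^{-\gamma k}$ is negligible, so $\|V\|_{r/2}/\|V\|_r\to2^{-\lambda}$ along dyadic radii, and $\lambda\ge\kappa-1$ by \eqref{eq:w}.
Shrink $F$ so that this limit is uniform and $\lambda$ is continuous.
By Lemma~\ref{lem:thin} and (B), the normalized rescalings subconverge locally uniformly to thin solutions $q$ with $\|q\|_r=r^\lambda$ for all dyadic $r$.
By convexity this holds for every $r$, so $q$ is homogeneous.
\end{proof}

By the last assertion of Lemma~\ref{lem:thin}, if $q$ is the blow-up of $V_t$ along $r_j$, then
\begin{equation}\label{eq:contact}
 \text{the sets }K_t/r_j\text{ accumulate only in }L_t\cap\{q=0\}.
\end{equation}

\subsection{Reduction to two frequencies}
\begin{proposition}\label{prop:two}
After shrinking, the $V_t$ of the basic example have a constant frequency $\lambda\in\{3,7/2\}$, and $F$ has order $\lambda-1$.
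\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:thin} and \ref{lem:increment}(i), \eqref{eq:growth} holds with $\beta=1$.
We apply Lemma~\ref{lem:frequency} at most three times, with
\[
 (\kappa,\gamma)=(4,\tfrac{15}4),\qquad(\tfrac{19}4,\tfrac92),\qquad(\tfrac{11}2,\tfrac{21}4),
\]
starting from $a_t=0$ and stopping as soon as a frequency appears.

Suppose that $V_t=O(|\xi|^\gamma)$ at the first or second step.
Lemmas~\ref{lem:thin} and \ref{lem:campanato}, applied to the odd part, give $w_t=\Pi+O(|\xi|^\gamma)$.
By \eqref{eq:w}, $\Pi$ is homogeneous of degree $k=3$ or $k=4$, respectively.
Put $b=\partial_z\Pi|_L$.
Then $P[a_t+b]-P[a_t]-\Pi$ is the even harmonic polynomial with trace $a_tb+b^2/2$, so it is $O(|\xi|^{k+1})$.
Replacing $a_t$ by $a_t+b$, we obtain \eqref{eq:w} with $\kappa=\gamma+1$, as the next step requires.
If $V_t=O(|\xi|^{21/4})$ at the third step, then $F$ has order $17/4>m$ by \eqref{eq:order}, contrary to Lemma~\ref{lem:directions}.

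So a frequency appears, and by Corollary~\ref{cor:split} no shrinking of $F$ has order greater than three.
By \eqref{eq:order} this excludes $\lambda(t)>4$ on a set of positive measure.
If $\lambda\equiv4$, every blow-up is an even harmonic polynomial and so has nonzero trace on $L_t$.
Then \eqref{eq:contact} and Lemma~\ref{lem:increment}(ii) allow $\beta=1/2$, and $F$ has order $7/2$, which is excluded.
If $3<\lambda(t)<4$ and $\lambda(t)\ne7/2$ throughout $F$, then $F$ has order greater than two, and Corollary~\ref{cor:split} contradicts (C).
Only $3$ and $7/2$ remain.
They can appear only at the first step, since $\lambda\ge\kappa-1$.
\end{proof}

\section{The frequencies $3$ and $7/2$}\label{sec:critical}

\subsection{An inequality for the Weiss energy}
Fix $\lambda\in\{3,7/2\}$, and use this value in $D$, $G$, and $W$.

\begin{lemma}\label{lem:loj}
Let $S_j$ be thin solutions in $B_2$ converging locally uniformly to a nonzero $\lambda$-homogeneous function $q$.
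If $\lambda=3$, put $\delta_j=\sup_{B_1}|DS_j|$.
If $\lambda=7/2$, let $Y_j^1,Y_j^2,Y_j^3\in L$ converge to linearly independent vectors, and put
\[
 \delta_j=\sup_{B_1}|DS_j|+\sum_{i=1}^3\sup_{B_{1/2}(e)}|\partial_{Y_j^i}S_j| .
\]
Then $W(S_j,1)\le C\delta_j^2$ for large $j$, with $C$ independent of $j$.
\end{lemma}
\begin{proof}
Suppose, after passing to a subsequence, that $W(S_j,1)>j\delta_j^2$.
Then $\delta_j\to0$.
If $\lambda=3$, let $X_j=X$ be the linear space of all functions \eqref{eq:cubic}, with no sign condition on $A$.
If $\lambda=7/2$, then $q$ is invariant in three directions and has the form \eqref{eq:slit}.
In this case let $X=\R q$, and let $X_j$ be spanned by $\re(y\cdot v_j+i|z|)^{7/2}$, where $v_j\to v$ is a unit vector in $L$ orthogonal to the $Y_j^i$.

Let $q_j$ be the orthogonal projection of $S_j$ onto $X_j$ in $L^2(\partial B_1)$.
In both cases $q_j\to q$, $W(q_j,1)=0$, and $q_j\ge0$ on $L$ for large $j$.
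Put $Z_j=S_j-q_j$ and $n_j=\|Z_j\|_{L^2(\partial B_1)}$.
Expand the quadratic form $W(S_j-Z_j,1)=0$ and integrate by parts.
Since $S_j\Delta S_j=0$, we get
\[
 W(S_j,1)+W(Z_j,1)=2\int_{\partial B_1}Z_j\,DS_j+2\int_{B_1}q_j\,\Delta S_j .
\]
The last term is nonpositive, and therefore
\[
 W(S_j,1)+\int_{B_1}|\nabla Z_j|^2\le\lambda n_j^2+Cn_j\delta_j .
\]
Hence $n_j>0$, $\delta_j=o(n_j)$, and $Z_j/n_j$ is bounded in $H^1(B_1)$.
A weak limit $Z$ has norm one in $L^2(\partial B_1)$ and is orthogonal to $X$.
It is even, $\lambda$-homogeneous, and harmonic outside $L\cap\{q=0\}$.

Let $\lambda=3$.
The convergence $S_j\to q$ is $C^1$ on each side of $L$.
On a compact subset of $L\cap\{y\cdot Ay>0\}$ we thus have $\partial_zS_j(y,0^+)<0$, and so $S_j=0$, for large $j$.
Therefore $Z$ has zero trace on $L$, and odd reflection shows that $Z\in X$.

Let $\lambda=7/2$.
Then $Z$ is invariant in the three limiting directions, by analyticity.
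In polar coordinates in the remaining plane, $Z=\rho^{7/2}\phi(\theta)$ with $\phi$ even and $\phi''+\frac{49}4\phi=0$ on $(-\pi,\pi)$.
Again $Z\in X$.
In both cases we have a contradiction.
\end{proof}

\subsection{A power rate of convergence}
We return to the situation of Proposition~\ref{prop:two}, and all radii $r$ in this subsection are dyadic.
Fix a dyadic $R\ge4R_0$.
By Lemma~\ref{lem:thin} there are uniformly bounded thin solutions $S_{t,r}$ in $B_{4R}$ with
\begin{equation}\label{eq:S}
 |S_{t,r}-r^{-\lambda}V_t(r\,\cdot)|\le Cr^{4-\lambda}\le Cr^{1/2}.
\end{equation}
Define
\[
 E_t(r)=G(V_t,2r)-G(V_t,r)+r^{1/4},\qquad d_t(r)=E_t(Rr)-E_t(r).
\]
By (B) and \eqref{eq:S}, for dyadic $\rho\in[1/2,R]$,
\[
 E_t(\rho r)=2\int_\rho^{2\rho}W(S_{t,r},\tau)\,\frac{d\tau}\tau+(\rho r)^{1/4}+O(r^{1/2}).
\]
Since $W$ is monotone, $E_t$ is strictly increasing on small dyadic radii.
Its limit at zero is $0$, because $G(V_t,\cdot)$ is bounded; thus $E_t>0$.
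The same formula gives
\[
 d_t(r)\ge c\int_{B_R\setminus B_2}(DS_{t,r})^2+cr^{1/4}.
\]
The function $DS_{t,r}$ is continuous, vanishes on the contact set, and is harmonic elsewhere, so its absolute value is subharmonic.
We conclude that
\begin{equation}\label{eq:drop}
 \sup_{B_{R/2}}|DS_{t,r}|^2+r^{1/4}\le Cd_t(r),\qquad
 E_t(r/2)\le(2\log2)\,W(S_{t,r},1)+Cr^{1/4}.
\end{equation}
For $|h|\le r$, Lemmas~\ref{lem:identity} and \ref{lem:split}, applied to $S_{t,r}$ and $S_{s,r}(Q(\cdot-h'/r))$, now give
\begin{equation}\label{eq:pair}
 r^{-\lambda}\bar T(re)+\sup_{B_{1/2}(e)}|\partial_{h'/r}S_{t,r}|\le C\bigl(d_t(r)+d_s(r)\bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:decay}
After shrinking, there is $\sigma\in(0,1/2)$ such that $E_t(r)\le Cr^{2\sigma}$.
Moreover $V_t=q_t+O(|\xi|^{\lambda+\sigma})$, where $q_t$ is a nonzero $\lambda$-homogeneous thin solution.
\end{proposition}
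\begin{proof}
Along any sequence $(t,r)$ with $r\to0$, suitable multiples of $S_{t,r}$ subconverge to a blow-up.
We may therefore use Lemma~\ref{lem:loj} in an argument by contradiction.
For $\lambda=3$, that lemma and \eqref{eq:drop} give, for small $r$,
\[
 E_t(r/2)\le Cd_t(r)\le C\bigl(E_t(Rr)-E_t(r/2)\bigr).
\]
Iteration proves the decay of $E_t$.

Let $\lambda=7/2$, and fix a dyadic $\eta\le1/(2R)$.
A set of size $r$ that is not $(2,\eta)$-flat contains parameters $t_0<t_1<t_2<t_3$ whose points span a simplex of volume at least $(\eta r)^3/6$.
Lemma~\ref{lem:loj}, \eqref{eq:drop}, and \eqref{eq:pair} show that, for small $r$, any such parameters satisfy
\begin{equation}\label{eq:four}
 E_{t_0}(r/2)\le C_\eta\sum_{i=0}^3d_{t_i}(r).
\end{equation}
Choose $\theta<1$ with $4C_\eta(1-\theta)\le\theta$.
Let $\rho_k=\eta^k\rho_0$ with $\rho_0$ small, and define integers $0\le\ell_0(t)\le\ell_1(t)\le\cdots$ by
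\[
 \theta^{\ell_k(t)+1}<E_t(R\rho_k)\le\theta^{\ell_k(t)} .
\]
A set of size $\rho_k$ on which $\ell_k=\ell_{k+1}=\ell$ is constant must be $(2,\eta)$-flat.
Indeed, otherwise \eqref{eq:four} would give $\theta^{\ell+1}<4C_\eta(1-\theta)\theta^\ell$.

Consider the parameters with $\ell_n(t)\le n/10$.
They have at most $2^{2n+1}$ different sequences $(\ell_0,\dots,\ell_n)$, and each sequence has at most $n/10$ jumps.
Cover the parameters with a given sequence successively by subsets of sizes $\rho_0,\dots,\rho_n$.
The number of sets is multiplied by $C_0\eta^{-5}$ at a jump and by $C_0\eta^{-2}$ at any other step.
Since $F$ has order $5/2$,
\[
 |\{\ell_n\le n/10\}|\le C\,(4C_0)^n\,\eta^{-2n-3n/10}\,\eta^{5n/2}=C\,(4C_0\eta^{1/5})^n .
\]
This is summable if $\eta$ is small.
By the Borel--Cantelli lemma, almost every $t$ satisfies $E_t(R\rho_n)\le\theta^{n/10}$ for all large $n$.
The decay of $E_t$ follows.

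In both cases \eqref{eq:drop} now gives $|DS_{t,r}|\le Cr^\sigma$ in $B_1$.
Integrate along rays and use \eqref{eq:S}.
The functions $\rho^{-\lambda}V_t(\rho\,\cdot)$ with $r/2\le\rho\le r$ then differ from one another by at most $Cr^\sigma$ in $B_1$.
So they converge at this rate as $\rho\to0$.
The limit $q_t$ is nonzero because $\|V_t\|_r=r^{\lambda+o(1)}$.
\end{proof}

\subsection{The frequency $7/2$}
\begin{proposition}\label{prop:slit}
The frequency $7/2$ does not occur.
\end{proposition}
\begin{proof}
Every blow-up of $V_t$ is a multiple of $q_t$, and $F$ has order $5/2$.
If $q_t$ were not of the form \eqref{eq:slit} on a set of positive measure, Corollary~\ref{cor:split} on that set would contradict (C).
So we may assume that every $q_t$ has this form.
By \eqref{eq:contact} and Lemma~\ref{lem:increment}(iii), \eqref{eq:growth} holds with $\beta=(1+\sigma)/2$.
On the other hand, \eqref{eq:pair} and Proposition~\ref{prop:decay} give $T(re)\le Cr^{7/2+\sigma}$ for dyadic $r\ge|h|$.
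Hence $F$ has order $3+\sigma/2$, contrary to Corollary~\ref{cor:split}.
\end{proof}

\subsection{The cubic frequency}
Let $\lambda=3$.
Then $q_t$ has the form \eqref{eq:cubic} with a nonzero matrix $A_t\ge0$.
After shrinking, there are unit vectors $v_t\in L_t$, continuous in $t$, with $y\cdot A_ty\ge c(y\cdot v_t)^2$.

\begin{lemma}\label{lem:quartic}
For each small $r$ there is an odd harmonic polynomial $\Pi_{t,r}$, equal to $\sgn(z)q_t$ plus a homogeneous quartic, such that for each fixed $R'$
\[
 V_t=\Pi_{t,r}+O_{R'}(r^4)\qquad\text{in }B_{R'r}\cap\{z>0\}.
\]
\end{lemma}
\begin{proof}
Suppose that $V-q=O(|\xi|^{3+\sigma})$ with $0<\sigma<1$, and let $S=S_{t,r}$.
Then $|S-q|\le\varepsilon:=Cr^\sigma$ in $B_2$.
Interpolation with the $C^{1,1/2}$ estimate gives $|\partial_z(S-q)|\le C\varepsilon^{1/3}$ in $B_{3/2}\cap\{z>0\}$.
Hence $S=0$ in $B_{3/2}$ on the set $N=\{z=0,\ |y\cdot v|\ge\eta\}$, where $\eta=C\varepsilon^{1/6}$.

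For $y_0\in L\cap B_1$ consider
\[
 \Phi=\re\sqrt{\eta^2-(y\cdot v+iz)^2}+|y-y_0|^2-4z^2 .
\]
This function is harmonic outside $N$.
Its first term is at least $|z|$, so $\Phi\ge|\xi-y_0|^2$ in $B_{1/8}(y_0)$.
The function $(S-q)_+$ is subharmonic and vanishes on $N\cap B_{3/2}$.
By the maximum principle, $S-q\le64\varepsilon\Phi$ in $B_{1/8}(y_0)$.
Thus $0\le S(y_0)\le64\varepsilon\eta=C\varepsilon^{7/6}$.

In the upper half of $B_1$, $S$ is therefore within $C\varepsilon^{7/6}$ of a harmonic function that vanishes on $L$.
By \eqref{eq:S}, $\sgn(z)V$ satisfies the hypothesis of Lemma~\ref{lem:campanato} with $\gamma=\min\{3+7\sigma/6,4\}$.
The polynomial $\Pi$ of that lemma must be $\sgn(z)q$.
If $\gamma<4$, we have replaced $\sigma$ by $7\sigma/6$.
After finitely many steps $\gamma=4$, and we obtain $\Pi_{t,r}$ on $B_r$.
The polynomials for the radii $r$ and $R'r$ differ by $O_{R'}(r^4)$ on $B_r$, hence on $B_{R'r}$.
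\end{proof}

\begin{proposition}\label{prop:cubic}
The frequency $3$ does not occur.
\end{proposition}
\begin{proof}
For $t<s$ put $r=|h|$, which is positive since $F$ has order two.
Consider the odd harmonic polynomial
\[
 \Pi(\xi)=\Pi_{s,r}(Q(\xi-h'))-\Pi_{t,r}(\xi).
\]
By Lemmas~\ref{lem:identity} and \ref{lem:quartic}, $\Pi=\bar T+O_{R'}(r^4)$ in $r\Omega_{R'}$ for each fixed $R'$.
Along the secant its normal derivative has the form
\[
 \psi(\tau):=\partial_z\Pi(\tau h')=\alpha_0\tau^2+\beta_0\tau^3-\alpha_1(\tau-1)^2-\beta_1(\tau-1)^3,
\]
where $\alpha_0=h'\cdot A_th'\ge0$ and $\alpha_1=Qh'\cdot A_sQh'\ge0$.
Consequently
\begin{equation}\label{eq:hermite}
 3\psi(0)+\psi'(0)=-\alpha_1\le0,\qquad 3\psi(1)-\psi'(1)=\alpha_0 .
\end{equation}

We claim that $M=\sup_{B_r}|\Pi|$ is at most $Cr^4$.
Otherwise $M/r^4\to\infty$ and $r\to0$ along a sequence of pairs.
Since $\bar T\ge0$, the polynomials $\Pi(r\,\cdot)/M$ subconverge to a nonzero odd harmonic polynomial that is nonnegative in $\{z>0\}$.
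This limit must be $cz$ with $c>0$.
Then $r\psi/M$ converges to the constant $c$, contradicting the first relation in \eqref{eq:hermite}.

The claim gives $T(re)\le Cr^4$, so $F$ has order three by \eqref{eq:growth} with $\beta=1$.
By the second relation in \eqref{eq:hermite} it also gives $\alpha_0\le Cr^3$.
Together with Lemma~\ref{lem:identity}, this yields
\[
 |h\cdot v_t|+|h\cdot e_t|\le C|h|^{3/2}.
\]
Shrink $F$ to a small neighborhood of one of its points $t_0$.
The orthogonal projection $\pi$ onto the three-plane $\{v_{t_0},e_{t_0}\}^\perp$ then satisfies $|\pi h|\ge|h|/2$.
This contradicts Lemma~\ref{lem:bates}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}
If the theorem were false, Section~\ref{sec:intro} would provide a set $F$ of positive measure and singular points $x_t$, $t\in F$, whose quadratic kernels have a common dimension $m\le4$.
Proposition~\ref{prop:ordinary} gives $m=4$.
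By Proposition~\ref{prop:two} we may then assume that the even remainders have frequency $3$ or $7/2$ throughout $F$.
These two cases are excluded by Propositions~\ref{prop:cubic} and \ref{prop:slit}.\qed

\begin{thebibliography}{99}

\bibitem{AC}
I. Athanasopoulos and L. A. Caffarelli, Optimal regularity of lower dimensional obstacle problems,
\emph{Zap. Nauchn. Sem. POMI} \textbf{310} (2004), 49--66.

\bibitem{ACS}
I. Athanasopoulos, L. A. Caffarelli, and S. Salsa, The structure of the free boundary for lower dimensional obstacle problems,
\emph{Amer. J. Math.} \textbf{130} (2008), 485--498.

\bibitem{Bates}
S. M. Bates, Toward a precise smoothness hypothesis in Sard's theorem,
\emph{Proc. Amer. Math. Soc.} \textbf{117} (1993), 279--283.

\bibitem{Caf}
L. A. Caffarelli, The obstacle problem revisited,
\emph{J. Fourier Anal. Appl.} \textbf{4} (1998), 383--402.

\bibitem{CV}
M. Carducci and B. Velichkov, An epiperimetric inequality for odd frequencies in the thin obstacle problem,
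\emph{J. Funct. Anal.} \textbf{289} (2025), 111115.

\bibitem{CN}
J. Cheeger and A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets,
\emph{Invent. Math.} \textbf{191} (2013), 321--339.

\bibitem{FRS}
A. Figalli, X. Ros-Oton, and J. Serra, Generic regularity of free boundaries for the obstacle problem,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{132} (2020), 181--292.

\bibitem{FS}
A. Figalli and J. Serra, On the fine structure of the free boundary for the classical obstacle problem,
\emph{Invent. Math.} \textbf{215} (2019), 311--366; arXiv:1709.04002.

\bibitem{FoSp}
M. Focardi and E. Spadaro, On the measure and the structure of the free boundary of the lower dimensional obstacle problem,
\emph{Arch. Ration. Mech. Anal.} \textbf{230} (2018), 125--184.

\bibitem{FrSa}
F. Franceschini and O. Savin, A note on the frequency gaps between integers in the thin obstacle problem,
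arXiv:2412.13425 (2024).

\bibitem{FrSe}
F. Franceschini and J. Serra, Free boundary partial regularity in the thin obstacle problem,
\emph{Comm. Pure Appl. Math.} \textbf{77} (2024), 630--669.

\bibitem{FZ}
F. Franceschini and W. Zato\'n, $C^\infty$ partial regularity of the singular set in the obstacle problem,
\emph{Anal. PDE} \textbf{18} (2025), 199--264.

\bibitem{GP}
N. Garofalo and A. Petrosyan, Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem,
\emph{Invent. Math.} \textbf{177} (2009), 415--461.

\bibitem{Kim}
S. Kim, Generic regularity for the classical obstacle problem in dimension five,
arXiv:2611.39276 (2026).

\bibitem{Monneau}
R. Monneau, On the number of singularities for the obstacle problem in two dimensions,
\emph{J. Geom. Anal.} \textbf{13} (2003), 359--389.

\bibitem{NV}
A. Naber and D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps,
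\emph{Ann. of Math.} \textbf{185} (2017), 131--227.

\bibitem{SY}
O. Savin and H. Yu, Contact points with integer frequencies in the thin obstacle problem,
\emph{Comm. Pure Appl. Math.} \textbf{76} (2023), 4048--4074.

\bibitem{Schaeffer}
D. G. Schaeffer, An example of generic regularity for a nonlinear elliptic equation,
\emph{Arch. Ration. Mech. Anal.} \textbf{57} (1974), 134--141.

\bibitem{Simon}
L. Simon, Isolated singularities of extrema of geometric variational problems,
in \emph{Harmonic Mappings and Minimal Immersions}, Lecture Notes in Math. \textbf{1161}, Springer, 1985, 206--277.

\bibitem{Weiss}
G. S. Weiss, A homogeneity improvement approach to the obstacle problem,
\emph{Invent. Math.} \textbf{138} (1999), 23--50.

\end{thebibliography}
\end{document}
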